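\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\proofof}[1]{\medskip\noindent\textit{Proof of \ref{#1}}.\ }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Gem-complexity and Matveev complexity\\ of closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The catalogues of crystallizations of Casali and Cristofori suggest that the
gem-complexity $k$ and the Matveev complexity $c$ satisfy $k\leqslant 2c+5$.
We prove that $k(M)\leqslant 3c(M)+5$ for every closed $\mathbb P^2$-irreducible
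$3$-manifold $M$. The coefficient $3$ drops to $8/3$ if, in some minimal one-vertex
triangulation, the faces with two identified sides form no cycle in the dual graph.
If the dual graph splits into two trees, we prove the conjectured inequality in the
stronger form $k\leqslant \frac32c+6$. The conjecture in full generality remains open.
\end{abstract}

\tableofcontents

\section*{Introduction}
A closed $3$-manifold $M$ can be measured by counting tetrahedra in two different ways.
If arbitrary face-pairings are allowed, the count leads to Matveev's complexity
$c(M)$~\cite{Mat}. If the vertices must be coloured with four colours, so that all
four appear in each tetrahedron, it leads to the \emph{gem-complexity} $k(M)$ of
crystallization theory~\cite{FGG,Lins}. By definition, the smallest such coloured
triangulation has $2k(M)+2$ tetrahedra. Both invariants have been tabulated
extensively, and the comparison of the tables by Casali and
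Cristofori~\cite{Cas,CC30,CClens} suggested the inequality
$$k(M)\leqslant 2c(M)+5.$$
It would be best possible, because it is an equality for infinitely many lens spaces.

Barycentric subdivision followed by cancellation of dipoles gives
$k(M)\leqslant 8c(M)+1$ for irreducible $M$, apart from a few exceptions, and we
know of no better general bound in the literature. In this paper we lower the
coefficient from $8$ to $3$, and we prove the conjectured inequality for two classes
of triangulations. We do not prove it for all manifolds.

Here is the idea. A triangulation with $t$ tetrahedra gives a handle decomposition
with $t+1$ handles of index $1$ and as many of index $2$. The $0$-handle and the
$3$-handle receive two of the four colours. The other handles are treated as blocks
glued along rectangles, and they are painted with the two remaining colours so that
the blocks of one colour assemble into balls. If $\tau$ balls are obtained, then
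$$k(M)\leqslant 2t+3+\tau.$$
The conjectured bound is the case $\tau=2$. The topological question thus becomes
the question of splitting a graph into few induced trees, which we address by a
greedy procedure.

Passing from Heegaard diagrams to coloured graphs is a classical device,
see~\cite{FGG,Lins}, and the partition of a graph into two induced trees was studied
by Jaeger~\cite{Jae}. The pairing of consecutive steps in our greedy procedure is
similar in spirit to Xuong's computation of the maximum genus of a graph~\cite{Xuong}.

\medskip

All the results are stated in Section~\ref{statements}. Section~\ref{balls} recalls
how a decomposition into coloured balls bounds $k$. Section~\ref{handles} builds such
decompositions from handles, and Section~\ref{trees} contains the graph-theoretic
estimate and the proof of the general bound. Section~\ref{dual} deals with
triangulations whose dual graph splits into two trees.

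\section{Complexity estimates}\label{statements}

\paragraph{Terminology}
Manifolds are closed, connected, PL and $3$-dimensional, and they need not be
orientable. A manifold is \emph{$\mathbb P^2$-irreducible} if it is irreducible and
contains no two-sided projective plane. Graphs may have loops and multiple edges,
and both count as cycles.

A \emph{triangulation} $\T$ of $M$ is a realization of $M$ as a union of tetrahedra
with faces paired. Its \emph{dual graph} $\Gamma(\T)$ has a vertex for each tetrahedron
and an edge for each face. If $\T$ has one vertex and $t$ tetrahedra, then it has
$2t$ faces and $t+1$ edges. We use the following result of Matveev~\cite{Mat,Matbook}
(see~\cite{MP} for the non-orientable case).

\begin{teo}[Matveev]\label{matveev}
A $\mathbb P^2$-irreducible manifold $M$ other than $S^3$, $\RP^3$ and $L_{3,1}$ has a
one-vertex triangulation with $c(M)$ tetrahedra. Moreover $c$ is additive under
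connected sum.
\end{teo}

Such a triangulation will be called \emph{minimal}. A face of $\T$ is
\emph{degenerate} if two of its sides are the same edge of $\T$. We denote by
$\mu(\T)$ the first Betti number of the subgraph of $\Gamma(\T)$ formed by the
degenerate faces.

\paragraph{The conjecture}
We consider the inequality of Casali and Cristofori in the following form.

\begin{conj}\label{conj}
If $M$ is $\mathbb P^2$-irreducible then $k(M)\leqslant 2c(M)+5$.
\end{conj}

For $q\geqslant2$ one has $c(L_{2q,1})=2q-3$ by~\cite{JRT}, and $k(L_{2q,1})=4q-1$
by~\cite{Swartz} (see also~\cite{CClens}). So neither constant in the conjecture can
be lowered.

\paragraph{The general bound}
Our main result applies to any one-vertex triangulation, minimal or not.

\begin{teo}\label{main}
Let $M$ be $\mathbb P^2$-irreducible and distinct from $S^3$ and $\RP^3$. If $\T$ is a
one-vertex triangulation of $M$ with $t$ tetrahedra, then
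$$k(M)\leqslant 2t+5+\min\left\{t,\ \frac{2t+\mu(\T)}3\right\}.$$
\end{teo}

\begin{cor}\label{maincor}
\begin{enumerate}
\item If $M$ is $\mathbb P^2$-irreducible then $k(M)\leqslant 3c(M)+5$.
\item If in addition $M$ has a minimal triangulation $\T$ with $\mu(\T)=0$, then
$k(M)\leqslant \frac83\,c(M)+5$.
\item If $M$ is orientable and is the connected sum of $r\geqslant1$ prime manifolds,
then $k(M)\leqslant 3c(M)+5r$.
\end{enumerate}
\end{cor}

\begin{proof}
The values of $k$ on $S^3$, $\RP^3$, $L_{3,1}$ and $S^2\times S^1$ are $0$, $3$, $5$
and $3$, and $k$ is subadditive under connected sum~\cite{FGG,Lins}. Everything now
follows from Theorems~\ref{matveev} and~\ref{main}.
\end{proof}

In particular, the least $\lambda$ such that $k-\lambda c$ is bounded above on
$\mathbb P^2$-irreducible manifolds lies between $2$ and $3$.

\paragraph{Cases of the conjecture}
A graph \emph{splits into two trees} if its vertices can be divided into two sets,
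each inducing a tree.

\begin{teo}\label{yutsis}
Let $M$ be irreducible, and let $\T$ be a one-vertex triangulation of $M$ with $t$
tetrahedra. If $\Gamma(\T)$ splits into two trees, then
$$k(M)\leqslant \left\lfloor\frac{3t}2\right\rfloor+6\leqslant 2t+5.$$
In particular, Conjecture~\ref{conj} holds for $M$ if $\T$ is minimal.
\end{teo}

A second sufficient condition for the conjecture, in terms of a different graph, is
given in Corollary~\ref{criterion}. Unlike the first one, it does not exclude loops
in $\Gamma(\T)$.

\section{Decompositions into coloured balls}\label{balls}

\paragraph{Gems}
Consider a triangulation of $M$ with vertices coloured $0,1,2,3$, such that each
tetrahedron has one vertex of each colour. Give each edge of the dual graph the colour
absent from the corresponding face. The resulting edge-coloured graph is a \emph{gem}
of $M$. Its \emph{residues} are the components of the four subgraphs obtained by
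deleting one colour, and they correspond to the vertices of the triangulation.

We need the following case of the cancellation of dipoles~\cite{FG,FGG}. \emph{If a gem
of $M$ has more than four residues, then $M$ has a gem with two vertices fewer and one
residue fewer.} So a gem with $v$ vertices and $b$ residues yields one with
$v-2(b-4)$ vertices, and
\begin{equation}\label{dipole}
k(M)\leqslant \frac v2-b+3.
\end{equation}

\paragraph{Coloured balls}
It is more convenient to construct the dual objects. Recall that a polyhedron without
boundary is \emph{simple} if it is locally homeomorphic to the cone over the
$1$-skeleton of a tetrahedron, near some point of that cone. It is stratified into
vertices, triple lines and $2$-dimensional faces.

\begin{defn}\label{coloured}
A \emph{coloured decomposition} of $M$ is a finite family of embedded closed
$3$-balls with disjoint interiors, covering $M$ and coloured $0,1,2,3$, such that:
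\begin{itemize}
\item balls of the same colour are disjoint;
\item the union of their boundaries is a simple polyhedron with at least one vertex;
\item all the faces of this polyhedron are open discs.
\end{itemize}
A face separating balls of colours $i$ and $j$ is called an \emph{$(i,j)$-face}.
\end{defn}

\begin{lemma}\label{count}
If $M$ has a coloured decomposition with $b$ balls and $v$ vertices, then
$k(M)\leqslant v/2-b+3$.
\end{lemma}

\begin{proof}
The polyhedron is connected, because $M$ and the boundaries of the balls are. Its
faces are discs, so its singular set is connected too. Since there is a vertex, the
singular set is a $4$-valent graph, and the polyhedron is special. It is therefore
dual to a triangulation of $M$ with $v$ tetrahedra and one vertex in each ball. The
four balls at a vertex of the polyhedron meet pairwise, so their colours are distinct.
We thus have a gem with $v$ vertices and $b$ residues, and~(\ref{dipole}) applies.
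\end{proof}

\section{Triangular handle decompositions}\label{handles}

\paragraph{The link and the incidence graph}
A \emph{triangular decomposition of size $n$} of $M$ is a handle decomposition with
one $0$-handle $B_0$, $n$ handles of index $1$, $n$ handles of index $2$ and one
$3$-handle $B_1$, in which each $2$-handle runs exactly three times over the
$1$-handles. The handles are in standard position. So each $2$-handle meets the
$1$-handles in three \emph{rectangles}, and it meets $B_0$ in three \emph{bands}.
A $2$-handle is \emph{degenerate} if it runs at least twice over the same $1$-handle.

The \emph{link} is the graph on $\partial B_0$ whose vertices are the attaching discs
of the $1$-handles and whose edges are the bands. The \emph{incidence graph} $G$ has
a vertex for each handle of index $1$ or $2$ and an edge for each rectangle. It is
bipartite, with $2n$ vertices and $3n$ edges, and it is connected if the link is.
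The \emph{degree} of a $1$-handle is its degree in $G$.

\begin{defn}
A triangular decomposition of size $n\geqslant1$ is \emph{reduced} if:
\begin{itemize}
\item[(a)] the link is connected;
\item[(b)] every $1$-handle has degree at least $2$;
\item[(c)] a $1$-handle of degree $2$ meets two different $2$-handles.
\end{itemize}
\end{defn}

\begin{lemma}\label{reduce}
Let $M$, $\T$ and $t$ be as in Theorem~\ref{main}. Then $M$ has a reduced triangular
decomposition of size at most $t+1$ with at most $\mu(\T)$ degenerate $2$-handles.
\end{lemma}

\begin{proof}
Take a maximal forest in the subgraph of $\Gamma(\T)$ formed by the degenerate faces,
and extend it to a spanning tree. Remove from the $2$-skeleton of $\T$ the $t-1$ open
faces dual to this tree. What remains has one vertex, $t+1$ edges and $t+1$ faces, of
which $\mu(\T)$ are degenerate, and its complement is an open ball. Thickening it gives
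a triangular decomposition of size $t+1$.

Among the triangular decompositions with at most $\mu(\T)$ degenerate $2$-handles,
choose one of least size $n$. Then $n\leqslant t+1$, and $n\geqslant1$ because
$M\neq S^3$. We check that it is reduced.

(a) Suppose that the link is disconnected. Then some circle in $B_0\cap B_1$ has
attaching discs on both of its sides in $\partial B_0$. It bounds a disc in $B_0$ and
a disc in $B_1$. Their union is a sphere disjoint from the other handles, and it bounds
a ball $D$. Discard the handles of index $1$ and $2$ lying in $D$, of which there is at
least one. The complement of $B_0$ and the surviving handles is the union of the
closures of $B_1\setminus D$ and $D\setminus B_0$. These are two balls meeting in a
disc, so their union is a ball. Since $\chi(M)=0$, equally many $1$-handles and
$2$-handles survive. This contradicts the minimality of $n$.

(b) A $1$-handle of degree $0$ would disconnect the link. A $1$-handle of degree $1$
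could be cancelled with the $2$-handle running over it, and no other handle would
be affected.

(c) Suppose that a $1$-handle $h$ has degree $2$ and meets only one $2$-handle. The
two passages over $h$ are cyclically consecutive, because the $2$-handle has only
three. If they have opposite directions, one attaching disc of $h$ and one band form a
component of the link, against (a).

So they have the same direction. Let $N$ be the complement of the interior of $B_1$,
and let $K$ be its core $2$-complex. An arc joining the two passages in the $2$-cell,
closed up across the core of $h$, is a loop $\gamma$ whose neighbourhood in $K$ is a
M\"obius strip. The interval bundle of $N$ over $\gamma$ is a properly embedded annulus
or M\"obius strip. Capping it with discs in $B_1$ gives a sphere or a projective plane
$X\subset M$. A push-off of $\gamma$ within $K$ crosses $X$ exactly once, so $X$ does
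not separate $M$. Hence $X$ is not a sphere. It is not a two-sided projective plane
either, and an irreducible manifold containing a one-sided one is $\RP^3$. This is a
contradiction.
\end{proof}

\paragraph{Painting the handles}
A \emph{painting} of a graph $G$ consists of a subdivision $G'$ of $G$, together with a
colouring of the vertices of $G'$ by the colours $2$ and $3$, such that each colour
induces a forest. The components of these two forests are the \emph{trees} of the
painting. We denote by $\tau(G)$ the least number of trees in a painting of $G$.

\begin{prop}\label{paint}
If $M$ has a reduced triangular decomposition of size $n$ with incidence graph $G$, then
$$k(M)\leqslant 2n+1+\tau(G).$$
\end{prop}

\begin{proof}
Fix a painting $G'$ with $\tau=\tau(G)$ trees. Let $H$ be the union of the handles of
index $1$ and $2$, which we call \emph{blocks}. For each subdivision vertex we insert
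one more block, namely a thickened parallel copy of the corresponding rectangle. Now $H$
is a union of balls, one for each vertex of $G'$, glued along disjoint rectangles, one
for each edge.

Each tree of the painting gives a ball in $H$, which takes the colour of the tree. We
give $B_0$ and $B_1$ the colours $0$ and $1$. This covers $M$ by $\tau+2$ balls, and
balls of the same colour are disjoint.

Call \emph{walls} the rectangles dual to edges of $G'$ with ends of different colours.
In $G'$ the number of edges exceeds the number of vertices by $n$. In the union of the
two forests the number of vertices exceeds the number of edges by $\tau$. So there are
$n+\tau$ walls.

The union of the boundaries of our balls consists of the surface $\partial H$, of the
walls on one side of it, and of $B_0\cap B_1$ on the other side. The boundary of a wall
crosses the boundary of $B_0\cap B_1$ transversely at its four corners. So we have a
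simple polyhedron with $4(n+\tau)$ vertices.

It remains to see that the faces are discs. The $(2,3)$-faces are the walls. The
$(0,1)$-faces are the regions into which the link divides $\partial B_0$, and they are
discs by (a). For the other faces, observe that the part of the boundary of a block
lying outside the rectangles is divided into discs, each contained in $\partial B_0$
or in $\partial B_1$. We call these discs \emph{panels}.

The four sides of any rectangle of a block lie on four distinct panels of that block.
This is clear for the $2$-handles and for the inserted blocks. For a $1$-handle it holds
because the degree is at least $2$. Now assemble the ball corresponding to a tree by
adding one block at a time. At each step, four distinct panels of the new block are
glued to the faces already formed, each along a single arc. So the faces remain discs.

We have obtained a coloured decomposition, and Lemma~\ref{count} gives
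$$k(M)\leqslant 2(n+\tau)-(\tau+2)+3=2n+1+\tau.\qedhere$$
\end{proof}

\begin{cor}\label{criterion}
Suppose that $M$ has a reduced triangular decomposition of size at most $c(M)+1$, and
that some subdivision of its incidence graph splits into two trees. Then
$k(M)\leqslant 2c(M)+5$.
\end{cor}

\begin{rem}
By Theorem~\ref{matveev} and Lemma~\ref{reduce}, the first hypothesis holds for every
$\mathbb P^2$-irreducible manifold other than $S^3$, $\RP^3$ and $L_{3,1}$. The second
one is what we cannot guarantee in general.
\end{rem}

\section{Painting the incidence graph}\label{trees}
In this section a $1$-handle is called a \emph{generator}. A $2$-handle is called a
\emph{triple}, and is written $(x,y,z)$ by listing, with repetitions, the generators it
runs over.

\begin{prop}\label{greedy}
Let $G$ be the incidence graph of a reduced triangular decomposition of size $n$ with
$m$ degenerate triples. Then
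$$\tau(G)\leqslant 2+\min\left\{n-1,\ \frac{2(n-1)+m}3\right\}.$$
\end{prop}

\begin{proof}
We start from one generator, painted in either colour, and we add the triples one at a
time. Generators that have already been painted are \emph{old}, and the others are
\emph{new}. Each step adds a triple containing an old generator, together with its new
generators. Since $G$ is connected, this process exhausts $G$.

The \emph{type} of a step is the number of distinct new generators, so it is $0$, $1$
or $2$. The \emph{cost} of a step is the increase in the number of trees. If $s_j$ is the
number of steps of type $j$, then
\begin{equation}\label{steps}
s_1+2s_2=n-1,\qquad s_0+s_1+s_2=n,\qquad\text{whence}\quad s_0=s_2+1.
\end{equation}

\emph{Claim 1. A step of type $2$ can be painted at cost $0$.}
The triple is $(x,z,z')$, with $x$ old and with $z\neq z'$ new. We give the triple, $z$
and $z'$ the colour of $x$.

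\emph{Claim 2. A step of type $0$ can be painted at cost at most $1$. The cost is $0$ if
both colours occur among the generators of the triple.}
Some colour occurs at most once among the three entries, and we give it to the triple.
If it occurs once, the triple becomes a leaf of an existing tree. Otherwise the triple
forms a new tree.

\emph{Claim 3. A step of type $1$ can be painted at cost at most $1$, with either
prescribed colour $\varepsilon$ on the new generator $z$. The cost is $0$ if the triple
is $(x,y,z)$ with $x$ and $y$ old and of different colours.}
Suppose first that the triple is $(x,y,z)$ with $x$ and $y$ old, possibly equal. We give
the colour $\varepsilon$ to the triple and to $z$. If exactly one of the two old entries
has colour $\varepsilon$, we have enlarged an existing tree. If neither has, we have
created one new tree. If both have, we subdivide one of the two edges joining the triple
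to the old entries by a vertex of the other colour. This vertex is the only new tree.

Suppose now that the triple is $(x,z,z)$. We give it the colour of $x$. If this colour
is not $\varepsilon$, then $z$ is the only new tree. If it is $\varepsilon$, we subdivide
one of the two edges joining the triple to $z$ by a vertex of the other colour. Again
there is exactly one new tree.

\emph{The order of the steps.}
Consider a step of type $1$, with new generator $z$. Its triple contains $z$ once or
twice. By (b) and (c), some other triple contains $z$. That triple has not been added
yet, because $z$ was new. We always choose such a triple for the next step.

We call this next step \emph{free} if its triple is non-degenerate and its type is $0$
or $1$. In that case the triple contains an old generator $y\neq z$, which was painted
before $z$. By Claim 3 we can give $z$ the colour opposite to that of $y$, without
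affecting the bound on the cost of the step that introduces $z$. By Claims 2 and 3, the
free step then has cost $0$. The colour of each generator is prescribed by at most one
free step, so these choices do not conflict.

\emph{Conclusion.}
Every step of type $1$ is followed by a step that is free, or has type $2$, or adds a
degenerate triple. So the number $f$ of free steps satisfies
$f\geqslant\max\{0,\,s_1-s_2-m\}$. Counting also the initial tree and
using~(\ref{steps}), we get
$$\tau(G)\leqslant 1+s_0+s_1-f\leqslant 2+s_2+\min\{s_1,\ s_2+m\}.$$
On one hand $s_2+s_1\leqslant n-1$. On the other hand the minimum is at most
$\frac23s_1+\frac13(s_2+m)$, and
$$s_2+\frac23s_1+\frac13(s_2+m)=\frac{2(s_1+2s_2)+m}3=\frac{2(n-1)+m}3.\qedhere$$
\end{proof}

\proofof{main}
Lemma~\ref{reduce} gives a reduced triangular decomposition with $n\leqslant t+1$ and
$m\leqslant\mu(\T)$. By Propositions~\ref{paint} and~\ref{greedy},
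$$k(M)\leqslant 2n+3+\min\left\{n-1,\ \frac{2(n-1)+m}3\right\}
\leqslant 2t+5+\min\left\{t,\ \frac{2t+\mu(\T)}3\right\}.$$
\done

\section{Dual graphs that split into two trees}\label{dual}
Throughout this section $M$ and $\T$ satisfy the hypotheses of Theorem~\ref{yutsis},
so $t\geqslant2$. We distribute the colours differently from before: all the edges of
$\T$ now get one colour, and the tetrahedra share two others.

\paragraph{The initial decomposition}
Let $B_0$ be a small ball around the vertex of $\T$, with colour $0$. Thicken each edge
$e$ outside $B_0$ to a $1$-handle $h_e$, with colour $1$. The rest of $M$ is a regular
neighbourhood of $\Gamma(\T)$, and each face of $\T$ meets it in a hexagon.

The two trees have $t-2$ edges in total, so $t+2$ faces join one tree to the other. We
call the corresponding hexagons \emph{walls}. They cut the neighbourhood of $\Gamma(\T)$
into two balls $C_2$ and $C_3$, with colours $2$ and $3$. We denote by $d(e)$ the number
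of sides of walls lying on $h_e$.

\begin{lemma}\label{initial}
These $t+4$ balls form a coloured decomposition with $6(t+2)$ vertices. Moreover $d(e)$
is even and positive for every $e$, and $d(e)=2$ for at least $(t-2)/2$ edges.
\end{lemma}

\begin{proof}
The union of the boundaries is a simple polyhedron whose vertices are the corners of the
walls. The $(2,3)$-faces are the walls, and the $(0,1)$-faces are the attaching discs of
the $1$-handles.

The tetrahedra around $e$ give a closed walk without backtracking in $\Gamma(\T)$. Such
a walk cannot stay in a tree. So it passes from one tree to the other a positive and even
number of times, and this number is $d(e)$. Therefore the walls cut the lateral annulus
of $h_e$ into discs.

A $(0,2)$-face or a $(0,3)$-face is a union of truncated triangles of the vertex link,
glued along sides. The graph recording these gluings maps to one of the two trees by a
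locally injective map. Hence it is a tree, and the face is a disc.

Finally, let $a$ be the number of edges with $d(e)=2$. Each wall has three sides on the
$1$-handles, so
$$3(t+2)=\sum_e d(e)\geqslant 2a+4(t+1-a).$$
This gives $2a\geqslant t-2$.
\end{proof}

Lemma~\ref{count} already yields $k(M)\leqslant 3(t+2)-(t+4)+3=2t+5$.

\paragraph{Absorbing handles}
We now improve this bound by $1$ for each handle with $d(e)=2$ that we absorb into $C_2$.

\proofof{yutsis}
Suppose that some handles have already been absorbed and that we still have a coloured
decomposition. Let $h_e$ be a remaining handle with $d(e)=2$, and assume that it is not
the only remaining handle. The boundary of $h_e$ consists of two $(0,1)$-faces, one
$(1,2)$-face and one $(1,3)$-face. The last two meet along two arcs, which lie on the
boundaries of $(2,3)$-faces $F$ and $F'$.

We claim that $F\neq F'$. Otherwise, glue $C_2$ to $C_3$ along $F$ only, obtaining a
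ball $Q$. The natural map $Q\to M$ is injective away from the other $(2,3)$-faces, which
lie in $\partial Q$. The core circle of the lateral annulus of $h_e$ lies in
$\partial Q$ and avoids those faces. It therefore bounds a properly embedded disc in
$Q$, and this disc embeds in $M$. Together with a meridian disc of $h_e$ it forms a
sphere crossed exactly once by the loop $e$. This contradicts the irreducibility of $M$.

Now replace $C_2$ by $C_2\cup h_e$. This is again a ball, since the two pieces meet in a
disc. The distinct discs $F$ and $F'$ are joined into a single disc by the former
$(1,3)$-face. Each former $(0,1)$-face of $h_e$ is added to a $(0,2)$-face along one arc.
No other face changes. So we again have a coloured decomposition, with one ball fewer and
four vertices fewer, and the bound of Lemma~\ref{count} has decreased by $1$. The numbers
$d(e')$ of the other handles are unchanged.

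By Lemma~\ref{initial} we can repeat this $\lceil(t-2)/2\rceil$ times, and some handle
remains at the end. Therefore
$$k(M)\leqslant 2t+5-\left\lceil\frac{t-2}2\right\rceil
=\left\lfloor\frac{3t}2\right\rfloor+6,$$
and this is at most $2t+5$ because $t\geqslant2$.
\done

\end{document}
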